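\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}\def\cV{{\mathcal V}}\def\cZ{{\mathcal Z}}
\def\bbZ{\mathbb Z}\def\one{\mathbf 1}\def\Hom{\mathrm{Hom}}
\def\w{\omega}\def\FP{\mathrm{FPdim}}

\title{Fusion rings which are categorified\\ only in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Palcoux and Ren asked whether a fusion ring can have a categorification in positive characteristic and none in characteristic zero. We show that it can, already in rank 10. We also give an infinite sequence of fusion rings, each of which is categorifiable in exactly one characteristic, namely 5. The categories come from an explicit solution of Cuntz algebra equations, in which the space of generators is replaced by an object of the Verlinde category. The obstruction in other characteristics comes from half-braidings, and assumes neither unitarity nor a pivotal structure.
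\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Much work has gone into deciding which fusion rings are realised by fusion categories. Nearly all of it takes place over the complex numbers, where the known obstructions rest on positivity and on Galois theory. Far less is known over other fields.

Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$. A \textit{fusion category} over $k$ is a semisimple rigid $k$-linear monoidal category with finite-dimensional morphism spaces, finitely many simple objects and a simple unit \cite{EGNO}. It \textit{categorifies} its Grothendieck ring, taken with the basis of simple objects. The size of that basis is the \textit{rank}.

A fusion category of nonzero global dimension lifts to characteristic 0, with the same fusion rules \cite[Theorem 9.3]{ENO}. Global dimension 0 does occur when $p>0$, but the familiar examples have familiar fusion rules:
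\begin{itemize}
\item vector spaces graded by a group of order divisible by $p$;
\item the symmetric categories $\mathrm{Ver}_p$ of \cite{GK} (see also \cite{Os2}), which have the fusion rules of $SU(2)$ at level $p-2$.
\end{itemize}
This led Liu, Palcoux and Ren to the following.

\medskip\noindent\textbf{Question.} \textit{Is there a fusion ring with a categorification in positive characteristic, but with none in characteristic 0?}\medskip

We take the question from Dong, Palcoux and Plessis \cite{DPP}, who record it as open in October 2026 and propose candidates of rank four. In rank two it is a question of Etingof, Ostrik and Venkatesh \cite[\S4.3]{EOV}: can $X^2=1+mX$ be categorified for some $m\ge2$ when $p>0$? Ostrik \cite{Os1} ruled this out for $p=0$, and \cite{EOV} rules out braided examples. Gelaki \cite{Ge} discusses the present state of that case.

We answer the Question affirmatively. Let $R$ be the commutative ring with the ten basis elements $1,s,y,z,sz,\tau,\tau s,\tau y,\tau z,\tau sz$ and the relations
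\begin{align}
&\tau^2=1+\tau\,,\qquad s^2=1\,,\qquad sy=y\,,\qquad y^2=(1+s)(1+z)+(1+\tau)y\,,\nonumber\\
&yz=y+(1+\tau)(1+s)z\,,\qquad z^2=1+(1+\tau)y+(2+\tau)z+2\tau sz\,.\label{R}
\end{align}
For $n\ge1$, let $R_n$ be the commutative ring generated by $\tau,x_1,\ldots,x_n$ with the relations
\begin{equation}
\tau^2=1+\tau\,,\qquad x_i^2=1+(1+\tau)x_i\,.\label{Rn}
\end{equation}
Its basis consists of the $2^{n+1}$ squarefree monomials. The ring $R_1$ is that of the even sectors of the $E_8$ subfactor \cite{Iz2}.

\medskip\noindent\textbf{Main Theorem.} \textbf{(a)} \textit{The ring $R$ has a categorification when $p=5$. It has none when $p\notin\{2,5\}$, and in particular none in characteristic 0.}

\smallskip\noindent\textbf{(b)} \textit{For each $n\ge3$, the ring $R_n$ has a categorification if and only if $p=5$.}\medskip

The existence half uses the method which Evans and Gannon \cite{EG}, following Izumi \cite{Iz1}, applied to near-group categories. The noninvertible object is treated as an endomorphism $\rho$ of a Cuntz algebra, whose generators are the intertwiners into $\rho^2$. The fusion rules fix the shape of $\rho$ on the generators, and what remains is a finite system of polynomial equations. As shown in \cite{EG2}, unitarity can be dropped from this method.

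Our observation is that these equations involve only linear maps, tensor products and the flip. They therefore make sense when the span of the generators is an object of any symmetric fusion category. In characteristic 5 the Fibonacci category is symmetric, and over it we find a solution categorifying $R_1$.

Symmetry then lets us multiply any number of copies of the solution over their common Fibonacci subcategory, and permute the copies. In other characteristics the Fibonacci category has two mutually inverse braidings instead. We show that each $x_i$ must use at least one of them, and that commuting $x_i$ cannot share one. So there is no room for three copies, nor for a symmetry exchanging two.

Several ingredients are standard. For monoidal categories enriched in braided ones see \cite{MP}, for relative tensor products see \cite{Gr}, and for relative centres see \cite{GNN}. The proof of Proposition 2 is an Eckmann--Hilton argument in the spirit of \cite{JS}.

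Our rings are neither integral nor simple, so the candidates of \cite{DPP} remain undecided. We do not settle the rank two question of \cite{EOV}, and we do not treat $R$ in characteristic 2.

The paper runs as follows. Theorem 1 gives the equations, and Theorem 2 solves them. Corollary 1 deduces the existence statements. Proposition 2 is the obstruction, and Theorems 3 and 4 apply it to $R_n$ and to $R$.

\section{Systems over a symmetric category}

\subsection{Generalities}

Fix a symmetric fusion category $\cV$ over $k$, with unit $\one$, and write $P$ for its flip.

\medskip\noindent\textbf{Definition 1.} \textit{A} $\cV$-system \textit{consists of a finite set $I\ni1$, objects $V_{ij}^l\in\cV$ for $i,j,l\in I$, and isomorphisms}
$$F_{hij}^l:\ \bigoplus_m V_{ij}^m\otimes V_{hm}^l\longrightarrow\bigoplus_m V_{hi}^m\otimes V_{mj}^l$$
\textit{obeying the pentagon equation. We require $V_{1i}^l=V_{i1}^l=\delta_{il}\one$, and that $F_{hij}^l$ be the identity when $h$, $i$ or $j$ equals 1.}\medskip

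When $\cV$ is the category of vector spaces, this is the usual description of a monoidal category by $6j$-symbols. The pentagon equation contains one exchange of two multiplicity spaces, which in general is performed by $P$.

The usual reconstruction of the category uses only sums, tensor products and flips, so it applies over $\cV$ as well. An object is a family $(A_i)_{i\in I}$ of objects of $\cV$, and
$$(A\otimes B)_l=\bigoplus_{i,j}A_i\otimes B_j\otimes V_{ij}^l\,.$$
The associator reorders the factors by $P$ and applies $F$. The result is a semisimple monoidal category containing $\cV$. Write $X_i$ for the family with $\one$ in place $i$ and zero elsewhere. The simple objects are the $W\otimes X_i$ with $W\in\cV$ simple. In the Grothendieck ring the classes from $\cV$ are central, and $X_iX_j=\sum_l[V_{ij}^l]X_l$.

\medskip\noindent\textbf{Lemma 1.} \textit{Two $\cV$-systems have a product, with label set $I\times I'$ and multiplicity objects $V_{ij}^l\otimes V'^{\,l'}_{i'j'}$. The product of a system with itself carries a monoidal action of $\bbZ_2$, which fixes $\cV$, exchanges the two labels, and acts on multiplicity objects by $P$.}

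\medskip\noindent\textit{Proof.} Define the associator by collecting the primed and unprimed factors and applying $F\otimes F'$. As $\cV$ is symmetric, any two composites of flips inducing the same permutation of the factors are equal. Hence each side of the new pentagon equation is, after the same reordering, the tensor product of the corresponding sides of the two old ones. When the systems coincide, the exchange commutes with the associators by naturality of $P$. It is an action because $P^2=1$.\qquad\textit{QED to Lemma 1}

\subsection{The numerical invariants}

Now take $I=\{1,X\}$, with $V_{XX}^1=\one$ and $V_{XX}^X=V$. Thus $X^2=1+[V]X$.

We use the endomorphism notation of \cite{EG}, at first for $\cV$ the category of vector spaces. Let $S:1\to X^2$ and $T_v:X\to X^2$ ($v\in V$) be the generating intertwiners. For a morphism $f$, write $\rho(f)$ for $1_X\otimes f$, and keep the name $f$ for $f\otimes1$. A tensor $u\otimes v$ stands for the word $T_uT_v$. The associator has the form
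\begin{equation}
\rho(T_v)S=T_{\Lambda v}S\,,\qquad\rho(S)=aS+b\,,\qquad\rho(T_v)T_w=c(v,w)S+M(v\otimes w)\,.\label{rho}
\end{equation}
That $S$ and $T_w$ are intertwiners is expressed by
\begin{equation}
\rho^2(f)S=Sf\,,\qquad\rho^2(f)T_w=T_w\rho(f)\,.\label{int}
\end{equation}
Over a general $\cV$, the invariants in \eqref{rho} are a scalar $a$ and morphisms
$$\Lambda:V\to V\,,\quad b:\one\to V\otimes V\,,\quad c:V\otimes V\to\one\,,\quad M:V\otimes V\to V\otimes V\,.$$
On $V^{\otimes3}$ we write $M_{12}=M\otimes1$, $M_{23}=1\otimes M$ and $P_{12}=P\otimes1$.

\medskip\noindent\textbf{Theorem 1.} \textit{Suppose $\Lambda$ is invertible, $a\neq0$, and}
\begin{gather}
\begin{pmatrix}a&c\\ b&M\end{pmatrix}\begin{pmatrix}1&0\\0&1\otimes\Lambda\end{pmatrix}\begin{pmatrix}a&c\\ b&M\end{pmatrix}=\begin{pmatrix}1&0\\0&P(\Lambda\otimes\Lambda)\end{pmatrix},\label{quad}\\
M_{23}P_{12}M_{23}=bc\otimes1+M_{12}M_{23}M_{12}\,,\label{cubic}\\
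1\otimes c=a\,c\otimes1+(c\otimes1)M_{23}M_{12}\,,\label{ST}\\
(1\otimes c)P_{12}M_{23}=\Lambda(1\otimes c)M_{12}\,,\label{TS}\\
1\otimes b=a\,b\otimes1+M_{12}M_{23}(b\otimes1)\,,\qquad a^2+(c\otimes1)M_{23}(b\otimes1)=0\,,\label{bb}\\
M_{23}P_{12}(1\otimes b)=M_{12}(\Lambda\otimes b)\,,\label{rot}\\
\Lambda(1\otimes c)(b\otimes1)=a=(c\otimes1)(\Lambda\otimes b)\,,\qquad(1\otimes c)P_{12}(1\otimes b)=a\Lambda^2\,.\label{zig}
\end{gather}
\textit{Then \eqref{rho} defines a $\cV$-system, and its category is a fusion category in which $X$ is self-dual. Conversely, the invariants of any such system obey these equations.}

\medskip\noindent\textit{Proof.} The two nontrivial associators are $\Lambda$ and the first matrix in \eqref{quad}. The latter is invertible by \eqref{quad}.

The only nontrivial pentagon is that for $X^4$. The right-bracketed morphisms into $X^4$ are spanned by words of five kinds:
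$$\rho^2(S)S\,,\quad\rho^2(T_u)\rho(T_v)S\,,\quad\rho^2(T_u)\rho(T_v)T_w\,,\quad\rho^2(S)T_w\,,\quad\rho^2(T_u)\rho(S)\,.$$
Each can be rewritten in two ways as a combination of words without $\rho$, and these are the two sides of the pentagon. In the first, we expand the last two letters when \eqref{rho} applies to them, use \eqref{int}, and expand again. In the second, we begin by expanding inside the outer $\rho$.

Take the third kind, and write $M(v\otimes w)=\sum v'\otimes w'$. The first way gives
$$c(v,w)ST_u+\sum T_{v'}\bigl(c(u,w')S+M(u\otimes w')\bigr)\,.$$
Writing $M(u\otimes v)=\sum u''\otimes v''$, the second gives
$$c(u,v)(aS+b)T_w+\sum\rho(T_{u''})\bigl(c(v'',w)S+M(v''\otimes w)\bigr)\,.$$
Expand the last sum by \eqref{rho}. The coefficients of $TTT$, $ST$ and $TS$ then yield \eqref{cubic}, \eqref{ST} and \eqref{TS}.

The other kinds yield respectively
\begin{align*}
SS&=a(aS+b)S+\textstyle\sum\rho(T_{b'})T_{\Lambda b''}S\,,\\
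T_{\Lambda v}T_{\Lambda u}S&=c(u,v)(aS+b)S+\textstyle\sum\rho(T_{u''})T_{\Lambda v''}S\,,\\
T_w(aS+b)&=a(aS+b)T_w+\textstyle\sum\rho(T_{b'})\bigl(c(b'',w)S+M(b''\otimes w)\bigr)\,,\\
aST_u+\textstyle\sum T_{b'}\rho(T_u)T_{b''}&=\rho(T_{\Lambda u})(aS+b)\,,
\end{align*}
where $b=\sum b'\otimes b''$. After a last use of \eqref{rho}, the first two lines are the two columns of \eqref{quad}. The third is \eqref{bb} together with the first equality in \eqref{zig}. The fourth is \eqref{rot} together with the rest of \eqref{zig}.

Every step above applies one of the invariants to adjacent letters, or moves $\rho^2(T_u)$ past another $T$. The latter is the flip in Definition 1. So the calculation is valid over any $\cV$.

Finally, let $S^*:X^2\to1$ be the projection with $S^*S=1$. One zigzag composite of $S$ and $S^*$ is the scalar $a$, so $a\ne0$ is necessary for $X$ to be self-dual. If $a\ne0$, then $S$ and $a^{-1}S^*$ obey one zigzag identity. The other zigzag is then a nonzero idempotent on the simple object $X$, and hence is the identity. Every simple object is a tensor product of rigid objects, so the category is rigid.\qquad\textit{QED to Theorem 1}

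\section{An explicit solution in characteristic 5}

In this section $p=5$, and $\w\in k$ satisfies $\w^2+\w+1=0$.

\subsection{The symmetric Fibonacci category}

Consider the representation $k^3$ of $SO_3$, with orthonormal basis $v_1,v_2,v_3$. Its tensor square is the direct sum of the trivial representation, a copy of $k^3$, and a simple representation of dimension 5. The last summand has dimension 0 in $k$.

Let $\cV$ be the quotient, by the negligible morphisms, of the category of direct summands of sums of tensor powers of $k^3$. This is the even part of $\mathrm{Ver}_5$ \cite{GK,Os2}. It is a symmetric fusion category with simple objects $\one$ and $L=k^3$, and $L\otimes L\cong\one\oplus L$.

Define $\eta:\one\to L\otimes L$ and $t:L\to L\otimes L$ by
$$\eta=\sum_jv_j\otimes v_j\,,\qquad t(v_i)=\sqrt3\,\sum_{j,l}\epsilon_{ijl}\,v_j\otimes v_l\,.$$
Then $P\eta=\eta$, $Pt=-t$ and $(1\otimes t)\eta=(t\otimes1)\eta$.

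Let $E$ be the composite of the inner product with $\eta$. The projection onto the 5-dimensional summand is $3(1+P+E)$, so $1+P+E=0$ in $\cV$. It follows that the three morphisms $\eta\otimes1$, $1\otimes\eta$ and $\gamma=P_{12}(1\otimes\eta)$ from $L$ to $L^{\otimes3}$ sum to zero. Contracting two $\epsilon$'s gives
$$(t\otimes1)t=3(\gamma-1\otimes\eta)\,,\qquad(1\otimes t)t=3(\gamma-\eta\otimes1)\,.$$
Eliminating $\gamma$, we obtain
\begin{equation}
1\otimes\eta=2(\eta\otimes1)-(t\otimes1)t\,,\qquad(1\otimes t)t=3(\eta\otimes1)-2(t\otimes1)t\,.\label{recouple}
\end{equation}

\subsection{The solution}

Take $V=\one\oplus L$, with inclusions $\iota_0$ and $\iota_L$. We suppress $\iota_L$ after $\eta$ and $t$. The spaces $\Hom(\one,V^{\otimes2})$ and $\Hom(L,V^{\otimes2})$ have the bases
$$f_1=\iota_0\otimes\iota_0\,,\ \ f_2=\eta\qquad\text{and}\qquad g_1=\iota_0\otimes\iota_L\,,\ \ g_2=\iota_L\otimes\iota_0\,,\ \ g_3=t\,.$$
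A morphism in $\cV$ is determined by its effect on $\Hom(\one,-)$ and $\Hom(L,-)$. Our matrices act on column vectors.

\medskip\noindent\textbf{Theorem 2.} \textit{The equations of Theorem 1 have the following solution: $a=3$, $\Lambda=1\oplus\w$, $b=f_1+f_2$, $cf_1=3$, $cf_2=-\w^2$, and $M$ acts on the $f_i$ and on the $g_i$ respectively by}
$$M'=\begin{pmatrix}0&2\w^2\\-1&3\w^2\end{pmatrix},\qquad M''=\begin{pmatrix}-1&-1&\w\\-1&-\w&-1\\1&-\w^2&1-\w\end{pmatrix}.$$

\noindent\textit{Proof.} We begin with \eqref{quad}. On the $f_i$, the map $1\otimes\Lambda$ is $D'=\mathrm{diag}(1,\w)$, and $P(\Lambda\otimes\Lambda)=\mathrm{diag}(1,\w^2)$. We find
$$cD'b=2\,,\qquad M'D'b=2b\,,\qquad cD'M'=2c\,,\qquad M'D'M'=\begin{pmatrix}3&\w^2\\2&2\w^2\end{pmatrix}=\begin{pmatrix}1&0\\0&\w^2\end{pmatrix}-bc\,.$$
Since $a^2+2=1$ and $a+2=0$, this is what is needed. On the $g_i$, the map $1\otimes\Lambda$ is $D''=\mathrm{diag}(\w,1,\w)$, and
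$$M''D''M''=\begin{pmatrix}0&\w&0\\ \w&0&0\\0&0&-\w^2\end{pmatrix}=P(\Lambda\otimes\Lambda)\,.$$

The other equations involve $V^{\otimes3}$. For $\Hom(\one,V^{\otimes3})$ use the basis
$$e_1,e_2=f_1\otimes\iota_0,\ f_2\otimes\iota_0\,;\qquad e_{2+i}=(g_i\otimes1)\eta\quad(i=1,2,3)\,.$$
Here $M_{12}=M'\oplus M''$. The flip $P_{12}$ fixes $e_1$ and $e_2$, exchanges $e_3$ and $e_4$, and negates $e_5$. The map $M_{23}$ acts by $M'$ on the pair $(e_1,e_3)$ and by $M''$ on the triple $(e_4,e_2,e_5)$.

For $\Hom(L,V^{\otimes3})$ use the basis
$$h_1,h_2=f_1\otimes\iota_L,\ f_2\otimes\iota_L\,;\qquad h_{2+i}=g_i\otimes\iota_0\,,\quad h_{5+i}=(g_i\otimes1)t\quad(i=1,2,3)\,.$$
Here $M_{12}=M'\oplus M''\oplus M''$. The flip $P_{12}$ fixes $h_1$ and $h_2$, exchanges $h_3\leftrightarrow h_4$ and $h_6\leftrightarrow h_7$, and negates $h_5$ and $h_8$. By \eqref{recouple}, $M_{23}$ acts by $M'$ on the pair $(h_4,\,2h_2-h_8)$, and by $M''$ on each of the triples $(h_1,h_3,h_6)$ and $(h_7,\,h_5,\,3h_2-2h_8)$. Explicitly, $M_{23}$ sends
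\begin{align*}
h_1&\mapsto-h_1-h_3+h_6\,,&h_2&\mapsto\w h_2-\w^2h_4+h_5-\w h_7+(3-\w)h_8\,,\\
h_3&\mapsto-h_1-\w h_3-\w^2h_6\,,&h_4&\mapsto-2h_2+h_8\,,\\
h_5&\mapsto2\w^2h_2-\w h_5-h_7+2\w^2h_8\,,&h_6&\mapsto\w h_1-h_3+(1-\w)h_6\,,\\
h_7&\mapsto3h_2-h_5-h_7-2h_8\,,&h_8&\mapsto(1+3\w)h_2+\w^2h_4+2h_5-2\w h_7+3h_8\,.
\end{align*}
In either basis, $bc\otimes1$ acts by $bc$ on the first two vectors and kills the others.

Multiplying these matrices, we find that the two sides of \eqref{cubic} agree on every basis vector. Table 1 lists their common values.

{\small
$$\begin{array}{c|ccccc}
&e_1&e_2&e_3&e_4&e_5\\ \hline
e_1&0&1&0&1&-1\\
e_2&3\w^2&0&2\w^2&-\w^2&\w^2\\
e_3&0&2\w^2&3\w^2&2\w^2&3\w^2\\
e_4&3\w^2&-\w^2&2\w^2&1-\w&-2\\
e_5&2&1&3&-2\w&2\w-1
\end{array}$$
$$\begin{array}{c|cccccccc}
&h_1&h_2&h_3&h_4&h_5&h_6&h_7&h_8\\ \hline
h_1&1&0&1&0&-1&-1&-1&2\\
h_2&0&0&-\w^2&2\w^2&\w^2&\w^2&\w^2&\w^2\\
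h_3&1&-2&1&0&\w^2&-1&\w^2&3+2\w\\
h_4&0&-1&0&\w^2&1&0&-\w&1+2\w\\
h_5&-\w&2\w&1&\w&2\w^2&\w-1&2-\w&0\\
h_6&-\w&2\w&-\w&0&\w-1&\w&\w-1&2+2\w\\
h_7&-\w&2\w&1&-\w^2&2-\w&\w-1&-1-2\w&-2\\
h_8&2\w^2&2\w^2&2\w-1&1-\w&0&-2&3\w&1
\end{array}$$}
\centerline{\textbf{Table 1.} Both sides of \eqref{cubic}. Each row is the image of the vector at its left.}\medskip

For the remaining equations, identify $\Hom(\one,V)$ and $\Hom(L,V)$ with $k$. Then $\Lambda$ acts on them by 1 and $\w$ respectively. Maps $V^{\otimes3}\to V$ become row vectors, and maps $V\to V^{\otimes3}$ become column vectors. Table 2 gives their coordinates.

{\small
$$\begin{array}{c|c|c}
&e\text{-basis}&h\text{-basis}\\ \hline
c\otimes1&(3,-\w^2,0,0,0)&(3,-\w^2,0,0,0,0,0,0)\\
1\otimes c&(3,0,-\w^2,0,0)&(0,3\w^2,0,3,0,0,0,2\w^2)\\
b\otimes1&(1,1,0,0,0)&(1,1,0,0,0,0,0,0)\\
1\otimes b&(1,0,1,0,0)&(0,2,0,1,0,0,0,-1)\\ \hline
(c\otimes1)M_{23}&(0,1,\w^2,\w^2,\w^2)&(2,-1,2,2\w^2,3\w,3\w,2\w^2,\w-2)\\
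M_{23}(b\otimes1)&(0,-\w,-1,-1,-\w^2)&(-1,\w,-1,-\w^2,1,1,-\w,3-\w)\\ \hline
\text{both sides of \eqref{TS}}&(0,\w^2,\w^2,\w^2,-1)&(2,-\w^2,2\w,2\w^2,2\w,2,3\w^2,2-2\w)\\
\text{both sides of \eqref{rot}}&(0,-1,-1,-1,1)&(-1,1,-\w,-\w^2,-1,-\w^2,\w,-1-2\w)
\end{array}$$}
\centerline{\textbf{Table 2.} The vectors occurring in \eqref{ST}--\eqref{zig}.}\medskip

Multiplying the fifth and sixth rows by $M_{12}$, on the right and left respectively, gives \eqref{ST} and the first equation of \eqref{bb}. In both bases $(c\otimes1)M_{23}(b\otimes1)=1=-a^2$, which is the second equation of \eqref{bb}. Each of
$$(1\otimes c)(b\otimes1)\,,\qquad(c\otimes1)(1\otimes b)\,,\qquad(1\otimes c)P_{12}(1\otimes b)$$
equals $3$ in the $e$-basis and $3\w^2$ in the $h$-basis. This is \eqref{zig}.\qquad\textit{QED to Theorem 2}

\subsection{The categorifications}

\noindent\textbf{Corollary 1.} \textit{When $p=5$, the ring $R$ and all the rings $R_n$ have categorifications.}

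\medskip\noindent\textit{Proof.} Let $\cC_n$ be the category of the $n$-fold product of the system in Theorem 2. Write $X_i$ for the copy of $X$ in the $i$th factor. The simple objects are the products of distinct members of $\{L,X_1,\ldots,X_n\}$. Each member is rigid, so $\cC_n$ is a fusion category. With $\tau=[L]$ and $[V]=1+\tau$, its Grothendieck ring is $R_n$.

By Lemma 1, $\bbZ_2$ acts on $\cC_2$. Since $p\ne2$, the equivariantisation $\cC_2^{\bbZ_2}$ is a fusion category \cite[\S4.15]{EGNO}. The fixed objects $1$ and $X_1X_2$ each have two equivariant structures. Call the resulting objects $1,s$ and $z,sz$, where $z$ has the evident structure. The orbit $\{X_1,X_2\}$ gives one object $y$. These five objects and their products with $L$ are all the simple objects.

Induction to $\cC_2^{\bbZ_2}$ sends $1$, $X_i$ and $X_1X_2$ to $1+s$, $y$ and $z+sz$. The projection formula therefore computes $y^2$ and $yz$ by inducing
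$$X_1(X_1+X_2)=1+[V]X_1+X_1X_2\,,\qquad X_1\cdot X_1X_2=X_2+[V]X_1X_2\,.$$
The results are those in \eqref{R}.

The multiplicity objects of $1$, $X_i$ and $X_1X_2$ in $(X_1X_2)^2$ are $\one$, $V$ and $V\otimes V$. The group acts trivially on the first and by $P$ on the last. The $+1$ eigenobject of $P$ is spanned by $f_1,f_2,g_1+g_2$, so has class $2+\tau$. The $-1$ eigenobject is spanned by $g_1-g_2,g_3$, so has class $2\tau$. This gives the formula for $z^2$ in \eqref{R}.\qquad\textit{QED to Corollary 1}

\section{Half-braidings and the obstruction}

From now on $p\ne5$. We write tensor products of objects by juxtaposition.

\subsection{Generalities}

Let $\cD$ be a fusion category with a simple object $\tau$ satisfying $\tau^2\cong1\oplus\tau$, and let $\cF$ be the subcategory it generates.

Apply Theorem 1 over vector spaces, with $V=k$. It gives $a^2+a=1$, $\Lambda=1$, $bc=a$ and $M=-a$. So $\cF$ is determined by $a$. Writing $a=\zeta+\zeta^{-1}$ for a primitive fifth root of unity $\zeta$, we recognise $\cF$ as the even part of a Temperley--Lieb category. It is braided, and the twist $\theta$ of $\tau$ is a primitive fifth root of unity. The monodromy (that is, the double braiding) on $\tau\tau$ has the two distinct eigenvalues $\theta^{-2}$ and $\theta^{-1}$.

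The global dimension $1+a^{-2}$ is nonzero because $p\ne5$, and $\cF$ is modular. Hence its centre is $Z(\cF)\simeq\cF\boxtimes\cF^{\rm rev}$ \cite{Mu}. We denote the simple objects of the centre by $1,\tau_+,\tau_-,\tau_+\tau_-$. Their underlying objects in $\cF$ are $1,\tau,\tau,1\oplus\tau$.

We need two more facts about $\cF$. A monoidal autoequivalence rescales $T$ by some $r$, and then rescales $S$ by $r^2$ because of \eqref{rho}. It is thus isomorphic to the identity. Also, a monoidal automorphism of the identity functor acts on $\tau$ by a scalar $r$ with $r^2=r$, so it is trivial.

Let $\cZ$ be the relative centre of $\cF$ in $\cD$. An object is some $Y\in\cD$ with a half-braiding $\sigma_{Y,W}:YW\to WY$, natural and multiplicative in $W\in\cF$. This monoidal category contains $Z(\cF)$. For $Y\in\cZ$ and $B\in Z(\cF)$, the map $\sigma_{Y,B}$ is a morphism in $\cZ$, by naturality of $\sigma_Y$ with respect to the half-braiding of $B$.

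\medskip\noindent\textbf{Definition 2.} \textit{A simple object $x$ of $\cD$ is} free \textit{if $\tau x$ is simple and $\tau x\cong x\tau$. We then write $\cF x$ for the subcategory of sums of copies of $x$ and $\tau x$.}

\medskip\noindent\textbf{Proposition 1.} \textit{A free object $x$ has exactly one half-braiding with $\cF$. The functor $B\mapsto Bx$ is an equivalence from $Z(\cF)$ to the full subcategory of $\cZ$ lying over $\cF x$.}

\medskip\noindent\textit{Proof.} Both $W\mapsto Wx$ and $W\mapsto xW$ are equivalences $\cF\to\cF x$. Comparing them gives a monoidal autoequivalence $\phi$ of $\cF$, with multiplicative natural isomorphisms $xW\cong\phi(W)x$. Half-braidings on $x$ correspond to monoidal isomorphisms of $\phi$ with the identity. By the two facts above there is exactly one.

Now suppose $Bx$ has a half-braiding, where $B\in\cF$. Composing it with $\sigma_{x,W}^{-1}$ gives isomorphisms $BWx\to WBx$. By full faithfulness these come from unique isomorphisms $BW\to WB$, which form a half-braiding on $B$. The same argument applies to morphisms.\qquad\textit{QED to Proposition 1}\medskip

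In particular, every isomorphism between free objects is a morphism in $\cZ$.

\subsection{Commuting objects}

Call $x$ an \textit{$E_8$ object} if it is free and $x^2\cong1\oplus x\oplus\tau x$. Its Frobenius--Perron dimension $d\approx2.956$ satisfies $d^2=1+\varphi^2d$, where $\varphi$ is the golden ratio.

The half-braiding of $x^2$ preserves the parts lying in $\cF$ and in $\cF x$. So Proposition 1 gives
$$x^2\cong1\oplus Bx\quad\text{in }\cZ\,,$$
where $B$ is one of $1\oplus\tau_+$, $1\oplus\tau_-$ and $\tau_+\tau_-$. Define the \textit{type} of $x$ to be $\{+\}$, $\{-\}$ or $\{+,-\}$ accordingly.

\medskip\noindent\textbf{Proposition 2.} \textit{Let $x,x'$ be $E_8$ objects such that $xx'$ is free and $xx'\cong x'x$. Then the types of $x$ and $x'$ are disjoint.}

\medskip\noindent\textit{Proof.} Work in $\cZ$. Let $\mu:xx\to Bx$ and $\nu:x'x'\to Cx'$ be the projections, and choose an isomorphism $\beta:xx'\to x'x$. Composing copies of $\beta$ gives isomorphisms $\beta_{xx,x'}$, $\beta_{x,x'x'}$ and $\beta_{xx,x'x'}$, each of which moves the $x$'s to the right of the $x'$'s. Define also
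$$\beta_{Bx,x'}=(\sigma_{x',B}^{-1}\otimes1)(1\otimes\beta)\,,\qquad\beta_{x,Cx'}=(1\otimes\beta)(\sigma_{x,C}\otimes1)\,.$$

By dimensions, $\cF xx'$ is different from $\cF x$ and from $\cF x'$. So both $(1\otimes\mu)\beta_{xx,x'}$ and $\beta_{Bx,x'}(\mu\otimes1)$ kill the summand $x'$ of $xxx'$, and are isomorphisms on the summand $Bxx'$. By Proposition 1 they differ by an automorphism $\alpha$ of $B$ in $Z(\cF)$. The same reasoning for $xx'x'$ gives an automorphism $\gamma$ of $C$. Thus
\begin{align}
(1\otimes\mu)\,\beta_{xx,x'}&=\beta_{Bx,x'}\,(\alpha\otimes1\otimes1)\,(\mu\otimes1)\,,\label{alpha}\\
(\nu\otimes1)\,\beta_{x,x'x'}&=\beta_{x,Cx'}\,(1\otimes\gamma\otimes1)\,(1\otimes\nu)\,.\label{gamma}
\end{align}

We compute $\Omega=(\nu\otimes\mu)\beta_{xx,x'x'}$ in two ways. First use \eqref{alpha} twice, once for each $x'$. This gives
$$(1\otimes\mu)\,\beta_{xx,x'x'}=(\sigma_{x'x',B}^{-1}\otimes1)\,(\alpha^2\otimes\beta_{x,x'x'})\,(\mu\otimes1)\,.$$
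Since $\nu$ is a morphism in $\cZ$, it passes through $\sigma^{-1}_{x'x',B}$ and turns it into $\sigma^{-1}_{Cx',B}$. Then use \eqref{gamma} once. We find that $\Omega$ is $\mu\otimes\nu$ followed by the composite
\begin{equation}
BxCx'\xrightarrow{\ \sigma_{x,C}\ }BCxx'\xrightarrow{\ \Xi\otimes\beta\ }CBx'x\xrightarrow{\ \sigma_{x',B}^{-1}\ }Cx'Bx\,,\label{Omega}
\end{equation}
with $\Xi=\sigma_{C,B}^{-1}(\alpha^2\otimes\gamma)$.

Alternatively, use \eqref{gamma} twice, once for each $x$. This gives
$$(\nu\otimes1)\,\beta_{xx,x'x'}=(1\otimes\beta_{xx,x'})\,(\sigma_{xx,C}\otimes1)\,(1\otimes\gamma^2\otimes1)\,(1\otimes\nu)\,.$$
Now use \eqref{alpha} once, and pass $\mu$ through $\sigma_{xx,C}$, which becomes $\sigma_{Bx,C}$. We obtain \eqref{Omega} again, but with $\Xi=\sigma_{B,C}(\alpha\otimes\gamma^2)$.

Since $\mu\otimes\nu$ is an epimorphism, the two values of $\Xi$ are equal. Hence
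$$\sigma_{C,B}\,\sigma_{B,C}=\alpha\otimes\gamma^{-1}\,.$$
Both $B$ and $C$ are multiplicity-free. So the monodromy is a scalar on $B_0C_0$, for all simple summands $B_0$ of $B$ and $C_0$ of $C$.

Suppose the two types share a sign, say $+$. Choose $B_0$ and $C_0$ each having $\tau_+$ as a tensor factor. In $\cF\boxtimes\cF^{\rm rev}$, their monodromy is the product of that on $\tau_+\tau_+$ with an invertible map in the second factor. It is therefore not a scalar, which is a contradiction.\qquad\textit{QED to Proposition 2}

\medskip\noindent\textbf{Theorem 3.} \textit{If $p\ne5$ and $n\ge3$, then $R_n$ has no categorification.}

\medskip\noindent\textit{Proof.} In a categorification, $x_1,x_2,x_3$ would be $E_8$ objects, and each pair would satisfy the hypothesis of Proposition 2. Their types would be three disjoint nonempty subsets of $\{+,-\}$.\qquad\textit{QED to Theorem 3}

\subsection{The ring of rank 10}

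\noindent\textbf{Theorem 4.} \textit{If $p\notin\{2,5\}$, then $R$ has no categorification.}

\medskip\noindent\textit{Proof.} Let $\cD$ be a categorification. We will find, in a Morita equivalent category, two commuting $E_8$ objects of the same type. The objects $s,y,z,sz$ are free, with Frobenius--Perron dimensions $1,2d,d^2,d^2$.

Since $sy\cong y$, the subcategory generated by $s$ has a module category of rank one, and so has trivial associator. Thus $A=1\oplus s$ is a group algebra, and it is separable because $p\ne2$. Let $\cE$ be the fusion category of $A$-bimodules in $\cD$. Let $\epsilon\in\cE$ be $A$ with the right action of $s$ negated. It is invertible of order 2. Tensoring with $\epsilon$ on either side negates the action of $s$ on that side.

The isomorphism $ss\to1$ is a morphism in $\cZ$, so $A$ is an algebra in $\cZ$. Therefore $W\mapsto WA$ embeds $\cF$ in $\cE$ as a fusion subcategory. The object $\epsilon$ is a bimodule in $\cZ$, so it is free in $\cE$.

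Choose left and right $A$-actions $l:sy\to y$ and $r:ys\to y$. They commute up to a sign $\kappa$. The involution $(r\otimes1)(1\otimes l^{-1})$ splits $yy$ into eigenobjects $E_+\oplus E_-$. If $\kappa=-1$, then $l\otimes1$ gives an isomorphism $sE_+\cong E_-$, and so $y$ has even multiplicity in $yy$. That multiplicity is 1. Hence $\kappa=1$, and $y$ becomes a bimodule $x\in\cE$.

The maps $l,r$ are morphisms in $\cZ$, so $x$ is free in $\cE$. The four objects $\epsilon^ix\epsilon^j$ are pairwise nonisomorphic, and are all the bimodules with underlying object $y$. Their products with $\tau$ are all the bimodules with underlying object $\tau y$.

The objects $E_+$ and $E_-$ underlie the products $xx$ and $x\epsilon x$ in $\cE$. They have equal Frobenius--Perron dimension. Indeed, the functions $Y\mapsto\FP(y\otimes_AY)$ and $Y\mapsto\FP(Y)$ are both Perron--Frobenius eigenvectors for the indecomposable $\cD$-module category of left $A$-modules, so they are proportional. Thus $\FP(E_\pm)=2d^2$.

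Each $E_\pm$ is stable under multiplication by $s$. So the one containing $z$ equals $z\oplus sz$. Replacing $x$ by $x\epsilon$ if necessary, we may assume by \eqref{R} that
$$xx\ \text{ has underlying object }\ 1\oplus s\oplus y\oplus\tau y\,,\qquad w:=x\epsilon x\ \text{ has underlying object }\ z\oplus sz\,.$$

We claim that $x$ is an $E_8$ object of $\cE$. The part of $xx$ lying over $1\oplus s$ is some $\epsilon^e$. Then the dual of $x$ is isomorphic both to $\epsilon^ex$ and to $x\epsilon^e$. This forces $e=0$, and $x$ is self-dual. The other two summands of $xx$ have the form $W\epsilon^ix\epsilon^j$, with $W=1$ and $W=\tau$. By Frobenius reciprocity, each of $x\epsilon^ix$ and $x\epsilon^jx$ then has a summand lying over $y$ or $\tau y$. Since $w$ has none, $i=j=0$. This proves the claim.

Next we show $\epsilon w\cong w\epsilon$. As a left $A$-module, and also as a right $A$-module, $w$ is free on $z$ and has only scalar endomorphisms. Hence this left module has exactly two bimodule structures, $w$ and $w\epsilon$. The bimodule $\epsilon w$ is also free on $z$ as a left module, so it is one of the two. It is not $w$: an isomorphism $\epsilon w\to w$ would be a scalar, being a map of right modules, whereas the two left actions of $s$ differ by a sign.

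Put $x'=\epsilon x\epsilon$, which is another $E_8$ object of $\cE$. Then
$$xx'=w\epsilon\cong\epsilon w=x'x\,.$$
This object is free: it commutes with $\tau$, and its product with $\tau$ lies over $\tau z\oplus\tau sz$, so is simple. By Proposition 2, applied in $\cE$, the types of $x$ and $x'$ are disjoint.

On the other hand, work in the relative centre of $\cF$ in $\cE$. There $x'\cong\epsilon x\epsilon$ by Proposition 1, and $\epsilon B\cong B\epsilon$ for all $B\in Z(\cF)$. Conjugating $xx\cong1\oplus Bx$ by $\epsilon$ gives $x'x'\cong1\oplus Bx'$. So $x$ and $x'$ have the same nonempty type, which is a contradiction.\qquad\textit{QED to Theorem 4}\medskip

Corollary 1 and Theorems 3 and 4 together prove the Main Theorem.

\end{document}
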